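\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cork}{cork}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\renewcommand{\emptyset}{\varnothing}

\title[Foundations of generalized parallel connections]{Short proofs for the foundations of generalized parallel connections, 2-sums, and segment-cosegment exchanges}
\author{Claude}
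\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Lorscheid, Walsh, and Zhang proved that the foundation of a generalized parallel connection is a relative tensor product of foundations, provided that the common restriction is modular on both sides or that one side is the matroid $\Theta_n$. We give a short proof of this theorem and of their theorems on 2-sums and segment-cosegment exchanges. The main new ingredient is a formula for segment-cosegment exchange in Pl\"ucker coordinates, which carries the three-term relations of one matroid to those of the other.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pasture} is a field-like object; partial fields and hyperfields are examples. Baker and Lorscheid \cite{BL21,BL25} attach to every matroid $M$ a pasture $F_M$, its \emph{foundation}, whose morphisms to a pasture $P$ correspond to the rescaling classes of $P$-representations of $M$. This paper concerns the behavior of $F_M$ when $M$ is assembled from smaller matroids.

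Suppose that $M_1$ and $M_2$ are matroids on $E_1$ and $E_2$ with the same restriction to $T=E_1\cap E_2$, and that $T$ is a \emph{modular} flat of $M_2$. The latter means that $r(F)+r(T)=r(F\cup T)+r(F\cap T)$ for all flats $F$ of $M_2$. The subsets of $E_1\cup E_2$ that meet each $E_i$ in a flat of $M_i$ are then the flats of a matroid, the \emph{generalized parallel connection} $P_T(M_1,M_2)$. Two familiar operations are obtained from it by deleting $T$.
\begin{enumerate}
\item Taking $T=\{p\}$ gives the \emph{2-sum} $M_1\oplus_p M_2$.
\item Taking $T$ to be a coindependent $U_{2,n}$-restriction of $M_1$, and $M_2$ to be the matroid $\Theta_n$ of Section~\ref{sec:exchange}, gives the \emph{segment-cosegment exchange} of $M_1$ along $T$. For $n=3$ this is the Delta-Wye exchange.
\end{enumerate}

Brylawski \cite{Brylawski} showed that representations of $M_1$ and $M_2$ over a field can be glued if they agree on $T$, and Mayhew, Whittle, and van Zwam \cite[Theorem 3.1]{MWZ} extended this to partial fields. Oxley, Semple, and Vertigan \cite{OSV} introduced segment-cosegment exchange and showed that it preserves representability over partial fields. For arbitrary pastures, Baker, Lorscheid, Walsh, and Zhang \cite{BLWZ} proved the following three theorems, of which the first is their main result.

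\begin{thmA}\label{thmA}
Let $M_1$ and $M_2$ be matroids with the same restriction to $T=E(M_1)\cap E(M_2)$. Assume one of the following:
\begin{enumerate}
\item $T$ is a modular flat in $M_1$ and in $M_2$;
\item $M_1|T\cong U_{2,n}$ and $M_2\cong\Theta_n$, where $n\ge2$.
\end{enumerate}
Then $F_{P_T(M_1,M_2)}\cong F_{M_1}\otimes_{F_{M_1|T}}F_{M_2}$.
\end{thmA}

\begin{thmA}\label{thmB}
If $E(M_1)\cap E(M_2)=\{p\}$, and $p$ is neither a loop nor a coloop in either matroid, then $F_{M_1\oplus_pM_2}\cong F_{M_1}\otimes F_{M_2}$.
\end{thmA}

\begin{thmA}\label{thmC}
If $X$ is coindependent in $M$ and $M|X\cong U_{2,n}$ with $n\ge2$, then $M$ and its segment-cosegment exchange along $X$ have isomorphic foundations.
\end{thmA}

Our purpose is to give simpler proofs of all three. In \cite{BLWZ}, the two parts of Theorem~\ref{thmA} are proved by sorting the corank-2 flats of $P_T(M_1,M_2)$ into four and seven types, respectively, and checking each type. Theorems~\ref{thmB} and~\ref{thmC} are then deduced by further arguments. The one for Theorem~\ref{thmC} is a second seven-case analysis, and it relies on the generation of $F_M^\times$ by $-1$ and the cross ratios, a consequence of Tutte's path theorem. We need neither a classification of flats nor cross ratios.

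Part (1) of Theorem~\ref{thmA} is proved in Section~\ref{sec:gpc}. We glue hyperplane functions as in \cite{BLWZ}, but one argument covers every modular triple of hyperplanes. The triple is already a modular triple on one of the two sides, and modulo its intersection, every remaining element of the other side is parallel to an element of $T$. Replacing an element by a parallel element of $T$ is an idea of Brylawski, and it is also the key step in \cite{MWZ}.

For part (2) we reverse the order of deduction. In Section~\ref{sec:exchange} we prove Theorem~\ref{thmC} first, by writing the Pl\"ucker coordinates of the exchanged matroid in terms of those of $M$ and comparing the three-term relations. Part (2) follows quickly, because $P_T(M_1,\Theta_n)$ is itself a segment-cosegment exchange once the elements of $T$ have been doubled.

Theorem~\ref{thmB} is proved in Section~\ref{sec:2sum} by a similar comparison; the proof of Theorem~\ref{thmA} does not use it. For direct sums and parallel extensions of valuated matroids, arguments of this kind appear in \cite{OPS}. The foundation of a direct sum is also computed in \cite{BLZ}.

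Apart from elementary matroid theory \cite{Oxley}, we quote only the existence of foundations, the description of representations by hyperplane functions, and Brylawski's construction of $P_T(M_1,M_2)$. These are stated in Section~\ref{sec:background}, and all three are also used in \cite{BLWZ}.

\section{Background on foundations and representations}\label{sec:background}

We abbreviate $J\cup\{e,f\}$ to $Jef$, and we use bold letters for tuples. The corank of a set $S$ in $M$ is $\cork_M(S)=r(M)-r(S)$.

\subsection{Pastures}
A \emph{pasture} is a commutative monoid $P$ with an absorbing element $0$ such that $P^\times=P-\{0\}$ is a group, together with an element $-1$ of square $1$ and a set of unordered formal sums $a+b+c$, called \emph{null}. Every multiple of a null sum must be null, and $a+b+0$ must be null exactly when $b=-a$. Morphisms are multiplicative maps preserving $0$, $1$, and null sums. The tensor product $P_1\otimes_{P_0}P_2$ is the pushout in the category of pastures, and $P_1\otimes P_2$ is the coproduct.

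\subsection{Representations of matroids over pastures}
Let $M$ be a matroid of rank $r$ on $E$. A \emph{$P$-representation} of $M$ is an alternating function $\Delta\colon E^r\to P$ that is nonzero exactly on the ordered bases, and for which
\[
\Delta(\bJ,e,f)\Delta(\bJ,g,h)-\Delta(\bJ,e,g)\Delta(\bJ,f,h)+\Delta(\bJ,e,h)\Delta(\bJ,f,g)
\]
is null for all $\bJ\in E^{r-2}$ and $e,f,g,h\in E$.

Given a total order on $E$, we also regard $\Delta$ as a function on subsets, by listing each $r$-subset increasingly and giving all other subsets the value $0$. The condition then says that the \emph{Pl\"ucker expression}
\begin{equation}\label{eq:plucker}
\Pi(\Delta;J,Q)=\Delta(Jef)\Delta(Jgh)-\Delta(Jeg)\Delta(Jfh)+\Delta(Jeh)\Delta(Jfg)
\end{equation}
is null for all $J\subseteq E$ and $Q=\{e<f<g<h\}\subseteq E-J$. Indeed, relations with a repeated argument hold automatically, permuting $e,f,g,h$ changes only the overall sign, and sorting the arguments multiplies all three terms by the same sign.

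Two representations are \emph{isomorphic}, written $\Delta\cong\Delta'$, if they differ by a constant unit factor. For $d\colon E\to P^\times$, put $(d\cdot\Delta)(B)=\Delta(B)\prod_{e\in B}d(e)$. We call $\Delta$ and $\Delta'$ \emph{rescaling equivalent} if $\Delta'\cong d\cdot\Delta$ for some $d$.

A \emph{hyperplane function of $\Delta$} for a hyperplane $H$ is a unit multiple of $e\mapsto\Delta(\bI,e)$, where $\bI$ is an ordered basis of $H$. A \emph{modular system} for $M$ consists of a function $\varphi_H\colon E\to P$ with zero set $H$ for each hyperplane $H$, subject to the following condition. Whenever three distinct hyperplanes $H,H',H''$ contain a common corank-2 flat, there are $c,c',c''\in P$, not all zero, such that
\begin{equation}\label{eq:dependence}
c\,\varphi_H(e)+c'\varphi_{H'}(e)+c''\varphi_{H''}(e)
\end{equation}
is null for all $e\in E$.

\begin{thm}[{\cite[Theorem 2.16]{BL25}}]\label{thm:hyperplanes}
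A representation has one hyperplane function for each hyperplane, up to a unit factor, and these functions form a modular system. Every modular system arises in this way from a representation, which is unique up to isomorphism.
\end{thm}

Passing from $\Delta$ to $d\cdot\Delta$ multiplies the hyperplane functions pointwise by $d$. Hence
\begin{equation}\label{eq:stabilizer}
d\cdot\Delta\cong\Delta\quad\Longleftrightarrow\quad d\text{ is constant on each cocircuit of }M.
\end{equation}

\subsection{The universal pasture and the foundation}
Write $\cX^I_M(P)$ and $\cX^R_M(P)$ for the sets of isomorphism classes and of rescaling classes of $P$-representations of $M$. By \cite{BL21,BL25}, there are pastures $\tilde F_M$ and $F_M$, the \emph{universal pasture} and the \emph{foundation}, with
\[
\cX^I_M(P)=\Hom(\tilde F_M,P)\qquad\text{and}\qquad\cX^R_M(P)=\Hom(F_M,P)
\]
functorially in $P$. By Yoneda's lemma, each of our theorems amounts to a functorial bijection between sets of classes. Our maps will be restrictions or will be given by monomial formulas, so they commute with morphisms of pastures. We therefore fix $P$ from now on.

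\subsection{Induced representations}
The next lemma is the well-known reason why minors of representations are well defined (cf.\ \cite{BB}).

\begin{lemma}\label{lem:basic}
Let $\Delta$ represent $M$, and let $\bI$ and $\bI'$ be ordered bases of $M|S$, where $S\subseteq E$. There is a unit $\lambda$ such that $\Delta(\bI',\bK)=\lambda\Delta(\bI,\bK)$ for all $\bK\in E^{r-r(S)}$.
\end{lemma}

\begin{proof}
Both values are nonzero if $\bK$ is an ordered basis of $M/S$, and both vanish otherwise. We must show that their ratio is the same for any two such bases $\bK,\bK'$. By basis exchange in $M|S$ and in $M/S$, we may assume that $\bI=(\bI_0,e)$, $\bI'=(\bI_0,f)$, $\bK=(g,\bK_0)$, and $\bK'=(h,\bK_0)$. The tuple $(\bI_0,e,f)$ is dependent, so the first term of the relation for $\bJ=(\bI_0,\bK_0)$ and $e,f,g,h$ vanishes. The other two terms give $\Delta(\bI,\bK)\Delta(\bI',\bK')=\Delta(\bI,\bK')\Delta(\bI',\bK)$.
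\end{proof}

The \emph{restriction} $\Delta|S$ is the representation $\Delta(\,\cdot\,,\bK)$ of $M|S$, where $\bK$ is an ordered basis of $M/S$. By the lemma, its isomorphism class does not depend on $\bK$. Restriction is transitive and respects rescaling. It induces the morphisms $F_{M|S}\to F_M$ that define the tensor product in Theorem~\ref{thmA}.

\begin{cor}\label{cor:basic}
Let $\Delta$ represent $M$, and let $S\subseteq E$.
\begin{enumerate}
\item If $H$ is a hyperplane of $M$ and $H\cap S$ is a hyperplane of $M|S$, then a hyperplane function of $\Delta$ for $H$ restricts to a hyperplane function of $\Delta|S$.
\item If $e$ and $t$ are parallel in $M/S$, there is a unit $\lambda$ such that $\varphi(e)=\lambda\varphi(t)$ for every hyperplane function $\varphi$ of $\Delta$ that vanishes on $S$.
\item Order $E$ so that $S$ comes first, and let $k$ be the largest or the smallest value of $|B\cap S|$ over all bases $B$. There are functions $v,w$ such that $\Delta(A\cup A')=v(A)w(A')$ for all $k$-subsets $A$ of $S$ and all $A'\subseteq E-S$. They are unique up to replacing $(v,w)$ by $(\lambda v,\lambda^{-1}w)$.
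\end{enumerate}
\end{cor}

\begin{proof}
(1) Extend an ordered basis $\bI$ of $H\cap S$ to an ordered basis $(\bI,\bK)$ of $H$. Then $\bK$ is a basis of $M/S$, and $e\mapsto\Delta(\bI,e,\bK)$ is a hyperplane function both of $\Delta$ and, on $S$, of $\Delta|S$.

(2) Let $\bI$ be an ordered basis of $S$. Each such $\varphi$ is a unit multiple of $\Delta(\bI,\,\cdot\,,\bK)$ for some $\bK$. Apply Lemma~\ref{lem:basic} to the bases $(\bI,t)$ and $(\bI,e)$ of $M|Set$.

(3) If $k$ is largest, then $k=r(S)$, and Lemma~\ref{lem:basic} says that the nonzero rows of the matrix $(\Delta(A\cup A'))_{A,A'}$ are proportional. If $k$ is smallest, the lemma applied to $E-S$ says the same of the columns. Uniqueness holds because the matrix is nonzero.
\end{proof}

\subsection{Facts about generalized parallel connections}
Let $M=P_T(M_1,M_2)$. For a subset $F$ of its ground set, write $F_i=F\cap E_i$.

\begin{prop}[{\cite[Section 5]{Brylawski}, \cite[Section 11.4]{Oxley}}]
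If $T$ is a modular flat of $M_2$, then $M$ is a matroid with $M|E_i=M_i$ for $i=1,2$, and $r(F)=r(F_1)+r(F_2)-r(F\cap T)$ for every flat $F$ of $M$.
\end{prop}

Subtracting this formula from the one for the whole ground set, and using the modularity of $T$ in $M_2$, we obtain for every flat $F$
\begin{equation}\label{eq:corank}
\cork_M(F)=\cork_{M_1}(F_1)+\cork_{M_2}(F_2\cup T).
\end{equation}

\section{The foundation of a generalized parallel connection}\label{sec:gpc}

We prove Theorem~\ref{thmA}(1) together with its analogue for universal pastures.

\begin{thm}\label{thm:gpc}
Let $M=P_T(M_1,M_2)$, where $T$ is a modular flat in $M_1$ and in $M_2$. Then $\tilde F_M\cong\tilde F_{M_1}\otimes_{\tilde F_{M|T}}\tilde F_{M_2}$ and $F_M\cong F_{M_1}\otimes_{F_{M|T}}F_{M_2}$.
\end{thm}

\begin{proof}
We must show that the restriction map
\begin{equation}\label{eq:restriction}
\cX_M(P)\longrightarrow\cX_{M_1}(P)\times_{\cX_{M|T}(P)}\cX_{M_2}(P)
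\end{equation}
is bijective for $\cX=\cX^I$ and for $\cX=\cX^R$. The hypothesis is symmetric, so \eqref{eq:corank} also holds with the indices exchanged. We use two facts, the first from \eqref{eq:corank} and the second from modularity.
\begin{enumerate}
\item[(a)] A hyperplane of $M$ contains $E_i$ or meets it in a hyperplane of $M_i$.
\item[(b)] A hyperplane of $M_i$ contains $T$ or meets it in a hyperplane of $M|T$.
\end{enumerate}

\smallskip\noindent\textbf{Step 1: Gluing.}
Let $\Delta_i$ represent $M_i$, with $\Delta_1|T\cong\Delta_2|T$, and let $H$ be a hyperplane of $M$. We claim that, up to a unit factor, exactly one function $\varphi_H$ with zero set $H$ restricts to a hyperplane function of $\Delta_i$ on each $E_i\not\subseteq H$.

If $T\subseteq H$, then $H\cup E_1$ is a flat, so $H$ contains $E_1$ or $E_2$, and the claim follows from (a). Otherwise, by (a), (b), and Corollary~\ref{cor:basic}(1), the hyperplane functions for $H_1$ and $H_2$ have proportional nonzero restrictions to $T$. They can therefore be matched in exactly one way, up to a common factor.

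By Corollary~\ref{cor:basic}(1), any representation of $M$ restricting to $\Delta_1$ and $\Delta_2$ has the $\varphi_H$ as its hyperplane functions. So \eqref{eq:restriction} is injective for $\cX^I$.

\smallskip\noindent\textbf{Step 2: The $\varphi_H$ form a modular system.}
Let $H,H',H''$ be distinct hyperplanes containing a corank-2 flat $F$, so that any two of them meet in $F$. Each has an element outside $F$, so by symmetry we may assume that $H$ and $H'$ both meet $E_1-F$. Then $F_1\subsetneq H_1\subsetneq E_1$. By \eqref{eq:corank}, the flat $F_1$ has corank exactly $2$ in $M_1$, and $F_2\cup T$ spans $M_2$.

The flats $H_1,H_1',H_1''$ have corank at most $1$ and meet pairwise in $F_1$, so they are distinct hyperplanes of $M_1$. Hence there are $c,c',c''$, not all zero, for which \eqref{eq:dependence} is null on $E_1$. It is trivially null on $F$.

Now let $e\in E_2-F$, and put $G=\cl_{M_2}(F_2e)$. Both $F_2\cup T$ and $G\cup T$ span $M_2$, so modularity gives $r(G\cap T)=r(F_2\cap T)+1$. Choose $t\in(G\cap T)-F$. Then $e$ and $t$ are parallel in $M_2/F_2$. By Corollary~\ref{cor:basic}(2) for $\Delta_2$, the sum \eqref{eq:dependence} at $e$ is a multiple of the same sum at $t$. Since $t\in E_1$, it is null.

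Theorem~\ref{thm:hyperplanes} now gives a representation $\Delta$ of $M$. Every hyperplane of $M_i$ is the intersection of $E_i$ with a hyperplane of $M$, so $\Delta|E_i\cong\Delta_i$ by Corollary~\ref{cor:basic}(1). Thus \eqref{eq:restriction} is bijective for $\cX^I$.

\smallskip\noindent\textbf{Step 3: Rescaling classes.}
If $\Delta_1|T$ and $\Delta_2|T$ are rescaling equivalent, we can rescale $\Delta_2$ to make them isomorphic, and then glue. This gives surjectivity for $\cX^R$.

For injectivity, let $\Delta,\Delta'$ represent $M$, with $\Delta'|E_i\cong d_i\cdot(\Delta|E_i)$ for $i=1,2$. By \eqref{eq:stabilizer}, the function $d_1/d_2$ on $T$ is constant on each cocircuit of $M|T$. Two distinct elements of $T$ in the same connected component of $M_2$ lie in a common cocircuit of $M_2$, and hence, by (b), in a common cocircuit of $M|T$. So $d_1/d_2$ extends to a function $d_0\colon E_2\to P^\times$ that is constant on components. By \eqref{eq:stabilizer}, we may replace $d_2$ by $d_0d_2$. Now $d_1$ and $d_2$ agree on $T$ and define a function $d$ on $E_1\cup E_2$, and $\Delta'\cong d\cdot\Delta$ by Step 1.
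\end{proof}

\section{The foundation of a 2-sum}\label{sec:2sum}

Let $M_1,M_2,p$ be as in Theorem~\ref{thmB}, and put $Z_i=E_i-p$ and $r_i=r(M_i)$. For $A_i\subseteq Z_i$, the set $A_1\cup A_2$ is a basis of $M=M_1\oplus_pM_2$ exactly when $A_1$ and $A_2p$, or else $A_1p$ and $A_2$, are bases of $M_1$ and $M_2$ \cite[Section 7.1]{Oxley}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Order the elements so that $Z_1<p<Z_2$. Given functions $\Delta_i$ on the subsets of $E_i$ that are nonzero exactly on the bases of $M_i$, define
\begin{equation}\label{eq:2sum}
\Delta(A_1\cup A_2)=
\begin{cases}
\Delta_1(A_1)\,\Delta_2(A_2p)&\text{if }|A_1|=r_1,\\
\Delta_1(A_1p)\,\Delta_2(A_2)&\text{if }|A_1|=r_1-1,
\end{cases}
\end{equation}
and $\Delta(A_1\cup A_2)=0$ otherwise. By Corollary~\ref{cor:basic}(3), every representation of $M$ has this form, and it determines each of the four factors up to a unit.

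We claim that $\Delta$ is a representation if and only if $\Delta_1$ and $\Delta_2$ are. Consider $\Pi(\Delta;J,Q)$, with $J_i=J\cap Z_i$. If $|Q\cap Z_1|=2$, then the first term of \eqref{eq:plucker} vanishes and the other two cancel. If $|Q\cap Z_1|\ge3$, then either all terms vanish or the expression equals
\[
\begin{array}{ll}
\Delta_2(J_2p)^2\;\Pi(\Delta_1;J_1,Q)&\text{if }Q\subseteq Z_1,\ |J_1|=r_1-2,\\[2pt]
\Delta_2(J_2)^2\;\Pi(\Delta_1;J_1p,Q)&\text{if }Q\subseteq Z_1,\ |J_1|=r_1-3,\\[2pt]
\Delta_2(J_2p)\Delta_2(J_2h)\;\Pi(\Delta_1;J_1,\{e,f,g,p\})&\text{if }Q\cap Z_2=\{h\},\ |J_1|=r_1-2.
\end{array}
\]
Every Pl\"ucker expression of $\Delta_1$ with a nonzero term appears in this list. It appears with a nonzero coefficient, because $p$ is neither a loop nor a coloop of $M_2$, so that $M_2$ has a pair of bases $J_2p$ and $J_2h$. Reversing the order leaves \eqref{eq:plucker} unchanged, so the case $|Q\cap Z_1|\le1$ gives the expressions of $\Delta_2$ in the same way. This proves the claim.

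Rescaling $\Delta_i$ at an element of $Z_i$ rescales $\Delta$ at that element. Rescaling the $\Delta_i$ at $p$ and by constants amounts to multiplying the four factors in \eqref{eq:2sum} by arbitrary units. This multiplies each line of \eqref{eq:2sum} by a unit, which is a rescaling of $\Delta$ by a constant and by a common factor on $Z_1$. Hence \eqref{eq:2sum} induces a bijection $\cX^R_{M_1}(P)\times\cX^R_{M_2}(P)\to\cX^R_M(P)$.
\end{proof}

\section{The foundation of a segment-cosegment exchange}\label{sec:exchange}

Let $n\ge2$, $X=\{x_1,\dots,x_n\}$, and $Y=\{y_1,\dots,y_n\}$. For $I\subseteq[n]$, put
\[
X_I=\{x_i: i\in I\},\qquad Y^I=\{y_i: i\notin I\}.
\]
The matroid $\Theta_n$ of \cite{OSV} has ground set $X\cup Y$. Its bases are $Y$, the sets $Y^{\{i\}}x_j$ with $i\ne j$, and the sets $Y^Ix_jx_k$ with $|I|=2$ and $j\ne k$. We have $\Theta_n|X\cong U_{2,n}$, and $X$ is a modular flat when $n\ge3$. When $n=2$, the description of $P_X(M,\Theta_2)$ by flats still defines a matroid, namely $M$ with $y_2$ added parallel to $x_1$ and $y_1$ added parallel to $x_2$.

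Let $M$ be a matroid of rank $r$ on $Z\sqcup X$ in which $X$ is coindependent and $M|X\cong U_{2,n}$. Its segment-cosegment exchange is the matroid $M'=P_X(M,\Theta_n)\backslash X$ on $Z\sqcup Y$. Let $\cA$, $\cB_i$, and $\cC$ be the families of sets $A\subseteq Z$ for which $Ax_1x_2$, $Ax_i$, and $A$, respectively, is a basis of $M$. Thus $\cA$ and $\cC$ are the families of bases of $M/X$ and $M|Z$, and both are nonempty.

The bases of $M'$ are known from \cite{OSV}; we include the short derivation.

\begin{lemma}\label{lem:bases}
Let $A\subseteq Z$ and $I\subseteq[n]$. If $|I|\ge3$, then $A\cup X_I$ is not a basis of $M$ and $A\cup Y^I$ is not a basis of $M'$. Otherwise, they are bases under the following conditions:
\[
\begin{array}{l|ccc}
 &I=\emptyset&I=\{i\}&|I|=2\\ \hline
A\cup X_I\text{ in }M&A\in\cC&A\in\cB_i&A\in\cA\\
A\cup Y^I\text{ in }M'&A\in\cA&A\in\cB_i&A\in\cC
\end{array}
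\]
\end{lemma}

\begin{proof}
The statement for $M$ is clear. Put $N=P_X(M,\Theta_n)$. If $|I|\ge3$, then $Z\cup\cl_{\Theta_n}(X\cup Y^I)$ is a proper flat of $N$ containing $A\cup Y^I$.

Let $|I|\le2$. The set $S=X\cap\cl_{\Theta_n}(Y^I)$ is $X$, $\{x_i\}$, or $\emptyset$ in the three respective cases. Put $F=\cl_M(A\cup S)$ and $G=\cl_{\Theta_n}((F\cap X)\cup Y^I)$. Then $G\cap X=F\cap X$. This is clear if $F\cap X$ is $S$ or $X$; otherwise $|I|=2$ and $F\cap X=\{x_j\}$, and it holds because each $Y^Ix_jx_k$ is independent. So $F\cup G$ is a flat of $N$, and it is the closure of $A\cup Y^I$.

Since $X\cup Y^I$ spans $\Theta_n$, it follows that $A\cup Y^I$ spans $N$ if and only if $A\cup S$ spans $M$. This forces $|A|\ge r-2+|I|$, that is, $|A\cup Y^I|\ge r+n-2$. The spanning sets attaining this bound are the ones in the table.
\end{proof}

In particular, $M'|Z=M|Z$. The following is a more precise form of Theorem~\ref{thmC}.

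\begin{thm}\label{thm:exchange}
There is a functorial bijection $\cX^R_M(P)\to\cX^R_{M'}(P)$ that commutes with restriction to $Z$. In particular, $F_M\cong F_{M'}$.
\end{thm}

\begin{proof}
Order both ground sets with $Z$ first, and with $X$ and $Y$ ordered by index. Consider \emph{data} consisting of units $u_{ij}=u_{ji}$ for $i\ne j$, with $u_{12}=1$, and of functions $a$, $b_i$, $c$ on the subsets of $Z$ with supports $\cA$, $\cB_i$, $\cC$. Such data define two functions $\Delta$ and $\Delta'$ by
\begin{equation}\label{eq:formula}
\begin{array}{l|cccc}
 &I=\emptyset&I=\{i\}&I=\{i,j\}&|I|\ge3\\ \hline
\Delta(A\cup X_I)&c(A)&b_i(A)&u_{ij}\,a(A)&0\\
\Delta'(A\cup Y^I)&a(A)&b_i(A)&-u_{ij}\,c(A)&0
\end{array}
\end{equation}
By Lemma~\ref{lem:bases}, their supports are the bases of $M$ and of $M'$. The bases with $|I|=2$ meet $Z$ in as few elements as possible in $M$, and in as many as possible in $M'$. So by Corollary~\ref{cor:basic}(3), every representation of $M$, and every representation of $M'$, arises from unique data. We show that $\Delta$ is a representation if and only if $\Delta'$ is.

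A Pl\"ucker expression on either side is specified by disjoint sets $A,Q_0\subseteq Z$ and disjoint sets $K,L\subseteq[n]$ with $|Q_0|+|K|=4$, as follows:
\[
\Pi=\Pi(\Delta;\,A\cup X_L,\,Q_0\cup X_K),\qquad
\Pi'=\Pi(\Delta';\,A\cup Y^{K\cup L},\,Q_0\cup(Y-Y^K)).
\]
In each term, the index sets $I$ of the two factors have total size $|K|+2|L|$. So all terms vanish unless $|K|+2|L|\le4$. Name the elements of $Q_0$ in increasing order $e,f,g,h$, and those of $K$ in increasing order $i,j,k,l$, as far as needed. For functions $v,w$ on the subsets of $Z$ and for $B\subseteq Z$, put
\begin{align*}
R_0(v)&=v(Aef)v(Agh)-v(Aeg)v(Afh)+v(Aeh)v(Afg),\\
R_1(v,w)&=v(Aef)w(Ag)-v(Aeg)w(Af)+v(Afg)w(Ae),\\
R_2&=u_{ij}\,c(Aef)a(A)-b_i(Ae)b_j(Af)+b_j(Ae)b_i(Af),\\
R_3(B)&=u_{jk}\,b_i(B)-u_{ik}\,b_j(B)+u_{ij}\,b_k(B),\\
R_4&=u_{ij}u_{kl}-u_{ik}u_{jl}+u_{il}u_{jk}.
\end{align*}
Substituting \eqref{eq:formula} into \eqref{eq:plucker} gives the following table, in which $z,z'\in P$.
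\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|c|c}
|K|&L&\Pi&\Pi'\\ \hline
0&\emptyset&R_0(c)&R_0(a)\\
0&\{m\}&R_0(b_m)&R_0(b_m)\\
0&\{m,m'\}&u_{mm'}^2\,R_0(a)&u_{mm'}^2\,R_0(c)\\ \hline
1&\emptyset&R_1(c,b_i)&R_1(b_i,a)\\
1&\{m\}&u_{im}\,R_1(b_m,a)&-u_{im}\,R_1(c,b_m)\\ \hline
2&\emptyset&R_2&-R_2\\
2&\{m\}&0-z+z&0-z'+z'\\ \hline
3&\emptyset&a(A)\,R_3(Ae)&-c(Ae)\,R_3(A)\\ \hline
4&\emptyset&a(A)^2\,R_4&c(A)^2\,R_4
\end{array}
\]

For $|K|\le2$, the two columns impose the same conditions, since the $u_{ij}$ are units and $n\ge2$. For $|K|=4$, both columns say that $R_4$ is null, since $\cA$ and $\cC$ are nonempty.

For $|K|=3$, both columns say that $R_3(B)$ is null for every $B$. To see this, suppose that $R_3(B)$ has a nonzero term, so that $B\in\cB_m$ for some $m$. Then $B$ has $r-1$ elements and spans $M/X$, so $B=Ae$ with $A\in\cA$. Also $B$ is independent and $Z$ spans $M$, so $Be'\in\cC$ for some $e'\in Z-B$. Hence $R_3(B)$ occurs in each column with a nonzero coefficient.

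Thus $\Delta\mapsto\Delta'$ is a bijection between the representations of $M$ and those of $M'$. The restrictions $\Delta|Z$ and $\Delta'|Z$ are both isomorphic to $c$.

Finally, on either side, the rescalings are exactly the operations that multiply the value indexed by $(A,I)$ by $\gamma\prod_{e\in A}d_e\prod_{i\in I}d_i$, for units $\gamma,d_e,d_i$. Apply such an operation to one of $\Delta,\Delta'$, and put $\delta=d_1d_2$. By \eqref{eq:formula}, this multiplies $u_{ij}$ by $d_id_j/\delta$, and it multiplies the other function by $\gamma\delta\prod_{e\in A}d_e\prod_{i\in I}(d_i/\delta)$. This is again a rescaling, so the bijection descends to rescaling classes.
\end{proof}

We now drop the assumption that $X$ is coindependent.

\begin{cor}\label{cor:theta}
Let $M$ be a matroid with $M|X\cong U_{2,n}$, and let $N=P_X(M,\Theta_n)$. Then restriction is a bijection $\cX^R_N(P)\to\cX^R_M(P)$.
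\end{cor}

\begin{proof}
Form $M^+$ from $M$ by adding an element $x_i^+$ parallel to each $x_i$. The set $X^+$ of new elements is a coindependent $U_{2,n}$-restriction of $M^+$. A flat of $M^+$ contains $x_i^+$ exactly when it contains $x_i$, so $P_{X^+}(M^+,\Theta_n)$ is $N$ with the same parallel elements added. Therefore $N$ is the segment-cosegment exchange of $M^+$ along $X^+$, with $Z=E(M)$.

By Theorem~\ref{thm:exchange}, it remains to see that restriction $\cX^R_{M^+}(P)\to\cX^R_M(P)$ is bijective. The two matroids have the same lattice of flats, so every modular system for $M$ extends to one for $M^+$ by the rule $\varphi(x_i^+)=\varphi(x_i)$, and this respects rescaling equivalence. By Corollary~\ref{cor:basic}(2) with $S=\emptyset$, every modular system for $M^+$ has this form after rescaling at $X^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
We may assume that $M_2=\Theta_n$ and $T=X$. Indeed, for $n\ge4$ every triangle of $\Theta_n$ lies in $X$, while the automorphisms of $\Theta_3\cong M(K_4)$ and of $\Theta_2\cong U_{1,2}\oplus U_{1,2}$ act transitively on triangles and on bases, respectively.

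Since $P_X(M_1|X,\Theta_n)=\Theta_n$, Corollary~\ref{cor:theta} applied to $M_1|X$ shows that the morphism $F_{M_1|X}\to F_{\Theta_n}$ is an isomorphism. Applying the corollary to $M_1$ as well, we obtain
\[
F_{M_1}\otimes_{F_{M_1|X}}F_{\Theta_n}\;\cong\;F_{M_1}\;\cong\;F_{P_X(M_1,\Theta_n)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
M.~Baker and N.~Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. \textbf{343} (2019), 821--863.

\bibitem{BL21}
M.~Baker and O.~Lorscheid, \emph{The moduli space of matroids}, Adv. Math. \textbf{390} (2021), 107883.

\bibitem{BL25}
M.~Baker and O.~Lorscheid, \emph{Foundations of matroids, Part 1: Matroids without large uniform minors}, Mem. Amer. Math. Soc. (2025); arXiv:2008.00014.

\bibitem{BLWZ}
M.~Baker, O.~Lorscheid, Z.~Walsh, and T.~Zhang, \emph{The foundation of generalized parallel connections, 2-sums, and segment-cosegment exchanges of matroids}, Combinatorial Theory \textbf{5} (2025), no.~4, \#12; arXiv:2404.10656.

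\bibitem{BLZ}
M.~Baker, O.~Lorscheid, and T.~Zhang, \emph{Foundations of matroids, Part 2: Further theory, examples, and computational methods}, Combinatorial Theory \textbf{5} (2025), no.~1, \#1.

\bibitem{Brylawski}
T.~Brylawski, \emph{Modular constructions for combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{203} (1975), 1--44.

\bibitem{MWZ}
D.~Mayhew, G.~Whittle, and S.~H.~M. van Zwam, \emph{An obstacle to a decomposition theorem for near-regular matroids}, SIAM J. Discrete Math. \textbf{25} (2011), 271--279.

\bibitem{OPS}
J.~A. Olarte, M.~Panizzut, and B.~Schr\"oter, \emph{On local Dressians of matroids}, arXiv:1809.08965.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem{OSV}
J.~Oxley, C.~Semple, and D.~Vertigan, \emph{Generalized $\Delta$-$Y$ exchange and $k$-regular matroids}, J. Combin. Theory Ser. B \textbf{79} (2000), 1--65.

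\end{thebibliography}

\end{document}
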